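\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Weighted Moser--Trudinger inequalities]{A pointwise proof of the sharp weighted Moser--Trudinger inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaling invariant Moser--Trudinger inequalities with power weights are usually deduced from other sharp Moser--Trudinger inequalities. We prove them directly. For $N\ge2$, $-\infty<s\le t<N$, $q\ge1$ and $\alpha>0$, the inequality
\[
\int_{\R^N}e^{\alpha|u|^{N/(N-1)}}|u|^q\frac{dx}{|x|^t}\le C\Big(\int_{\R^N}\frac{|u|^q}{|x|^s}\,dx\Big)^{\frac{N-t}{N-s}},\qquad \|\nabla u\|_N\le1,
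\]
holds if and only if $\alpha<\min\{N,N-t\}\,\omega_{N-1}^{1/(N-1)}$. The proof uses only integration along rays, H\"older's inequality and Fubini's theorem. It gives the three inequalities of Dong and Lu at once, and it corrects their threshold when $t<0$. The same estimate leads to the existence of maximizers when $s<t$ or $s=t\ge0$.
\end{abstract}
\maketitle

\section{Introduction and main results}

The aim of this note is to give a short and self-contained proof of the weighted Moser--Trudinger inequalities of Dong and Lu \cite{DL}, for functions with no symmetry.

Throughout, $N\ge2$, $N'=N/(N-1)$, $\omega=\omega_{N-1}$ is the area of the unit sphere of $\R^N$, and
\[
\kappa=\omega^{\frac1{N-1}},\qquad \Phi_N(\tau)=\sum_{j\ge N-1}\frac{\tau^j}{j!}.
\]
For $s<N$ and $q\ge1$ we work in the space
\[
X^q_s=\Big\{u\in W^{1,N}_{\rm loc}(\R^N):\ \nabla u\in L^N(\R^N),\ \int_{\R^N}|u|^q|x|^{-s}dx<\infty\Big\}.
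\]

On a bounded domain, functions in $W_0^{1,N}$ are exponentially integrable \cite{T}. Moser \cite{M} showed that $\int e^{\alpha|u|^{N'}}$ is bounded under the constraint $\|\nabla u\|_N\le1$ exactly when $\alpha\le N\kappa$. Adachi and Tanaka found the scaling invariant counterpart on the whole space.

\begin{thmA}[\cite{AT}]
If $0<\alpha<N\kappa$, then $\int_{\R^N}\Phi_N(\alpha|u|^{N'})\,dx\le C\|u\|_N^N$ for all $u\in W^{1,N}(\R^N)$ with $\|\nabla u\|_N\le1$. This fails for $\alpha\ge N\kappa$.
\end{thmA}

Ishiwata, Nakamura and Wadade introduced two power weights and treated radial functions.

\begin{thmB}[\cite{INW}]
If $-\infty<s\le t<N$ and $0<\alpha<(N-t)\kappa$, then
\begin{equation}\label{main}
\int_{\R^N}\Phi_N(\alpha|u|^{N'})\frac{dx}{|x|^t}\le C\Big(\int_{\R^N}\frac{|u|^N}{|x|^s}\,dx\Big)^{\frac{N-t}{N-s}}
\end{equation}
for all radial $u\in X^N_s$ with $\|\nabla u\|_N\le1$.
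\end{thmB}

The main theorem of Dong and Lu \cite[Theorem 1.1]{DL} removes the radial assumption. They reduce to $s=t$ by the Caffarelli--Kohn--Nirenberg inequality \cite{CKN}, and remove the weight by the map $x\mapsto|x|^{t/(N-t)}x$. They then apply Theorem A, which is proved in \cite{AT} by symmetrization. The computation with this map is shortened in \cite{CCM,NT}, and Nguyen and Takahashi \cite{NT} deduce the case $0\le s\le t$ from the critical inequality of Adimurthi and Yang \cite{AY}. For $s=0$ one can use the level set method of Lam and Lu \cite{LL,LLZ}; see also the cut-off method of \cite{YZ1}. These methods avoid symmetrization on $\R^N$, but start from the sharp inequality on bounded domains. Thus each of these proofs takes a sharp Moser--Trudinger inequality as an input. The proof below uses none of the results just quoted.

Negative values of $t$ require a correction. In \cite{DL} the threshold is stated to be $(N-t)\kappa$ for all $t<N$. However, the gradient comparison used there is reversed for negative exponents, as observed in \cite{NT}. In fact the statement is false when $t<0$ and $N\kappa\le\alpha<(N-t)\kappa$, because a non-radial function can concentrate away from the origin. This obstruction is familiar on bounded domains; see \cite{YZ2}. We therefore set
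\begin{equation}\label{exp}
-\infty<s\le t<N,\qquad t_+=\max\{t,0\},\qquad \alpha_*=(N-t_+)\kappa .
\end{equation}

\begin{theorem}\label{t1}
Let $s,t,\alpha_*$ be as in \eqref{exp}. If $0<\alpha<\alpha_*$, then \eqref{main} holds with $C=C(N,s,t,\alpha)$ for all $u\in X^N_s$ with $\|\nabla u\|_N\le1$. If $\alpha\ge\alpha_*$, there is no such constant.
\end{theorem}

For $t\ge0$ and every $s\le t$ this is \cite[Theorem 1.1]{DL}. For $t<0$ it proves the inequality stated there for every $\alpha$ for which it is true, and disproves it for the others. We obtain Theorem \ref{t1} from a stronger inequality.

\begin{theorem}\label{t2}
Let $s,t,\alpha_*$ be as in \eqref{exp} and let $q\ge1$. If $0<\alpha<\alpha_*$, then
\begin{equation}\label{strong}
\int_{\R^N}e^{\alpha|u|^{N'}}|u|^q\frac{dx}{|x|^t}\le C\Big(\int_{\R^N}\frac{|u|^q}{|x|^s}\,dx\Big)^{\frac{N-t}{N-s}}
\end{equation}
with $C=C(N,q,s,t,\alpha)$ for all $u\in X^q_s$ with $\|\nabla u\|_N\le1$. If $\alpha\ge\alpha_*$, there is no such constant.
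\end{theorem}

The cases $q=N$ and $q>N$ are Theorems 1.2 and 1.3 of \cite{DL}, with the same correction. Related inequalities with $s=0$ and $q\ge1$ are in \cite{LLZ2}.

The idea of the proof is that, wherever $|u|$ is large, $e^{\alpha|u|^{N'}}|u|^q$ is bounded by a \emph{linear} integral operator applied to the energy density $|\nabla u|^N$. It then remains to exchange two integrals. The pointwise bound comes from splitting a Riesz potential at a radius that depends on the point. This device is due to Hedberg \cite{H}, who combined it with the maximal function to prove exponential integrability on bounded sets. Ending with Fubini's theorem is in the spirit of Brezis and Merle \cite{BM}, and localizing at a scale set by a weight is standard for Schr\"odinger operators \cite{S}. Our contribution is to combine these ideas so that one kernel handles both weights, the infinite volume and the sharp threshold.

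We next consider maximizers. Let $F(\tau)$ be either $\Phi_N(\alpha\tau^{N'})$ or $e^{\alpha\tau^{N'}}\tau^N$, and put
\[
J(u)=\Big(\int_{\R^N}\frac{|u|^N}{|x|^s}\,dx\Big)^{-\frac{N-t}{N-s}}\int_{\R^N}F(|u|)\frac{dx}{|x|^t},\qquad
S=\sup_{u\in X^N_s,\ \|\nabla u\|_N=1}J(u).
\]

\begin{theorem}\label{t3}
Let $s,t,\alpha_*$ be as in \eqref{exp} and let $0<\alpha<\alpha_*$. If $s<t$ or $s=t\ge0$, then $S$ is attained.
\end{theorem}

This corresponds to \cite[Theorem 1.4]{DL}, whose proof needs $s\ge0$ for the reason given above. Only for the case $s=t$ of Theorem \ref{t3} do we use symmetrization and the change of variables of \cite{DL}. We do not settle attainment for all $s=t<0$, but Remark \ref{rem} shows that it can fail there.

Section 2 contains the pointwise bound and the kernel estimate. Theorems \ref{t1} and \ref{t2} are proved in Section 3, and Theorem \ref{t3} in Section 4.

\section{Two lemmas}

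We write $A(x,\rho)=\{y:\rho/2<|y-x|<\rho\}$ and $\log^+\tau=\log\max\{\tau,1\}$. The letters $c,C$ denote positive constants that depend only on the dimension and the exponents.

\begin{lemma}\label{l1}
Let $u\in W^{1,N}_{\rm loc}(\R^N)$ with $\|\nabla u\|_N\le1$, and let $\gamma>0$. For almost every $x$ and all $\rho>0$,
\[
|u(x)|\le\frac1{|A(x,\rho)|}\int_{A(x,\rho)}|u|\,dy+\Big(\frac{N-1}{\gamma\kappa}\Big)^{1/N'}+\Big(\frac{\log^+H}{\gamma\kappa}\Big)^{1/N'},
\]
where $\displaystyle H=\int_{|z|<\rho}\Big(\frac{\rho}{|z|}\Big)^{\gamma}|\nabla u(x+z)|^N dz$.
\end{lemma}

\begin{proof}
By mollification and Fubini's theorem, for almost every $x$ we have $u(x+z)-u(x)=\int_0^1\nabla u(x+\tau z)\cdot z\,d\tau$ for almost every $z$. Fix such an $x$. For almost all $r<\rho$ and unit vectors $\xi$,
\[
|u(x)|\le|u(x+r\xi)|+\int_0^\rho|\nabla u(x+\tau\xi)|\,d\tau .
\]
Averaging over $x+r\xi\in A(x,\rho)$ gives
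\[
|u(x)|\le\frac1{|A(x,\rho)|}\int_{A(x,\rho)}|u|\,dy+\frac1\omega\int_{|z|<\rho}\frac{|\nabla u(x+z)|}{|z|^{N-1}}\,dz .
\]
We may assume $H<\infty$. Split the last integral at the radius $\delta\le\rho$ defined by $(\rho/\delta)^\gamma=\max\{H,1\}$. By H\"older's inequality and $\|\nabla u\|_N\le1$, the region $\delta<|z|<\rho$ contributes at most
\[
\frac1\omega\Big(\int_{\delta<|z|<\rho}\frac{dz}{|z|^N}\Big)^{1/N'}
=\Big(\frac1\kappa\log\frac\rho\delta\Big)^{1/N'}=\Big(\frac{\log^+H}{\gamma\kappa}\Big)^{1/N'}.
\]
By H\"older's inequality and the definition of $H$, the region $|z|<\delta$ contributes at most
\[
\frac{H^{1/N}}\omega\Big(\int_{|z|<\delta}\Big(\frac{|z|}\rho\Big)^{\frac{\gamma}{N-1}}\frac{dz}{|z|^N}\Big)^{1/N'}
=\Big(\frac{N-1}{\gamma\kappa}\Big)^{1/N'}\big(H(\delta/\rho)^\gamma\big)^{1/N}.
\]
Since $H(\delta/\rho)^\gamma\le1$, the lemma follows.
\end{proof}

We shall take $\rho$ so that the ball $B(x,\rho)$ has mass of order one for the measure $|y|^{-s}dy$. Set
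\[
\rho(x)=\begin{cases}4,&|x|\le1,\\ \frac12|x|^{s/N},&|x|>1,\end{cases}
\qquad\quad
W(x)=\begin{cases}|x|^{-t},&|x|\le1,\\ |x|^{-s},&|x|>1.\end{cases}
\]
Since $s\le t$, we have $W(x)\ge|x|^{-t}$ everywhere. Let
\[
K(x,y)=\Big(\frac{\rho(x)}{|x-y|}\Big)^\gamma\ \text{ if }|x-y|<\rho(x),\qquad K(x,y)=0\ \text{ otherwise}.
\]

\begin{lemma}\label{l2}
Assume \eqref{exp} and let $0<\gamma<N-t_+$. Then
\begin{itemize}
\item[(i)] $\rho(x)^{-N}\le C|y|^{-s}$ for all $x\in\R^N$ and $y\in A(x,\rho(x))$;
\item[(ii)] $\int_{\R^N}K(x,y)W(x)\,dx\le C$ for all $y\in\R^N$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $|x|\le1$. Then $1<|y|<5$ on $A(x,4)$, which gives (i). Moreover,
\[
K(x,y)W(x)\le4^\gamma|x-y|^{-\gamma}|x|^{-t_+}\le4^\gamma\big(|x-y|^{-\gamma-t_+}+|x|^{-\gamma-t_+}\big).
\]
So these $x$ contribute to (ii) at most $C\int_{|z|<4}|z|^{-\gamma-t_+}dz$, which is finite because $\gamma+t_+<N$.

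Now let $|x|>1$ and $|x-y|<\rho(x)$. Since $s<N$ we have $\rho(x)\le|x|/2$, and so $|x|/2<|y|<3|x|/2$. Hence $\rho(x)$ is comparable to $r=|y|^{s/N}$, which gives (i), and $W(x)$ is comparable to $r^{-N}$. So these $x$ contribute to (ii) at most
\[
Cr^{\gamma-N}\int_{|z|<Cr}|z|^{-\gamma}dz\le C.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}

Since $\Phi_N(\tau)\le\tau^{N-1}e^\tau$, inequality \eqref{main} follows from \eqref{strong} with $q=N$. We prove \eqref{strong}, and then the sharpness of both inequalities.

\begin{proof}[Proof of \eqref{strong}]
Replacing $u(x)$ by $u(\lambda x)$ preserves $\|\nabla u\|_N$ and multiplies both sides of \eqref{strong} by $\lambda^{t-N}$. For $u\ne0$ we may therefore assume
\begin{equation}\label{norm}
\|\nabla u\|_N\le1,\qquad\int_{\R^N}|u|^q|x|^{-s}dx=1 .
\end{equation}
As $W\ge|x|^{-t}$, it is enough to show that \eqref{norm} implies
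\begin{equation}\label{key}
\int_{\R^N}e^{\alpha|u|^{N'}}|u|^q\,W\,dx\le C .
\end{equation}

Fix $\gamma$ with $\alpha/\kappa<\gamma<N-t_+$. By Lemma \ref{l2}(i) and \eqref{norm}, the mean of $|u|^q$ over $A(x,\rho(x))$ is at most $C$. The same is then true of the mean of $|u|$. Thus Lemma \ref{l1} gives a constant $M$, independent of $u$, such that for almost every $x$
\[
|u(x)|\le M+\Big(\frac{\log^+H(x)}{\gamma\kappa}\Big)^{1/N'},\qquad H(x)=\int_{\R^N}K(x,y)|\nabla u(y)|^Ndy .
\]
Where $|u|>M$, this and $\gamma\kappa>\alpha$ yield
\[
H\ge e^{\gamma\kappa(|u|-M)^{N'}}\ge c\,e^{\alpha|u|^{N'}}|u|^q .
\]
Where $|u|\le M$, we have $e^{\alpha|u|^{N'}}|u|^q\le C\min\{1,|u|^q\}$. Hence
\[
e^{\alpha|u|^{N'}}|u|^q\le C\big(H+\min\{1,|u|^q\}\big)\quad\text{almost everywhere}.
\]
Integrate against $W$. Fubini's theorem and Lemma \ref{l2}(ii) give
\[
\int_{\R^N}HW\,dx\le C\int_{\R^N}|\nabla u|^Ndy\le C,
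\]
while
\[
\int_{\R^N}\min\{1,|u|^q\}\,W\,dx\le\int_{|x|\le1}\frac{dx}{|x|^t}+\int_{|x|>1}\frac{|u|^q}{|x|^s}\,dx\le C .
\]
This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of sharpness]
Take $x_0=0$ if $t\ge0$, and $|x_0|=2$ if $t<0$. Moser's functions \cite{M}
\[
u_k(x)=(\omega k)^{-1/N}\min\Big\{k,\ \log^+\frac1{|x-x_0|}\Big\}
\]
satisfy $\|\nabla u_k\|_N=1$ and $\int u_k^q|x|^{-s}dx\le Ck^{-q/N}$. So the right sides of \eqref{main} and \eqref{strong} tend to $0$ as $k\to\infty$. On the ball $B_k=B(x_0,e^{-k})$ we have $\alpha_*u_k^{N'}=(N-t_+)k$, and in both cases
\[
\int_{B_k}|x|^{-t}dx\ge c\,e^{-(N-t_+)k}.
\]
Since $\Phi_N(\tau)\ge e^\tau/2$ for large $\tau$, both left sides stay bounded away from $0$ when $\alpha\ge\alpha_*$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We follow the scheme of \cite{INW,DL}: normalize a maximizing sequence by dilation and, if $s=t$, subtract the leading term of $F$. The compactness now comes from \eqref{key}. For $s<t$ the decay of the weight replaces symmetry, as it does for $s=0$ on the Heisenberg group in \cite{KLMS}.

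\begin{proof}
Write $F(\tau)=\tau^Nf(\tau)$. For both choices of $F$, the function $f$ is continuous and strictly increasing on $[0,\infty)$, and $0<f(\tau)\le Ce^{\alpha\tau^{N'}}$. A nonzero $u\in X^N_s$ is not constant, and $\frac{N-t}{N-s}\le1$. Therefore
\begin{equation}\label{mono}
J(u)<J\big(u/\|\nabla u\|_N\big)\le S\qquad\text{if }u\ne0\text{ and }\|\nabla u\|_N<1 .
\end{equation}
So it suffices to find $u\ne0$ in $X^N_s$ with $\|\nabla u\|_N\le1$ and $J(u)\ge S$. Choose $u_n\ge0$ satisfying \eqref{norm} with $q=N$, such that $J(u_n)\to S$.

If $s=t\ge0$, we may take $u_n$ radial and nonincreasing. To see this, let $a=N/(N-t)\ge1$ and, as in \cite{DL}, put $v(r\xi)=u_n(r^a\xi)$ for $r>0$ and $|\xi|=1$. This multiplies the radial part of the gradient by $ar^{a-1}$ and the tangential part by $r^{a-1}$. In polar coordinates we get
\[
\int_{\R^N}|\nabla v|^Ndx\le a^{N-1}\int_{\R^N}|\nabla u_n|^Ndx,\qquad
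a\int_{\R^N}h(v)\,dx=\int_{\R^N}h(u_n)\frac{dx}{|x|^t}
\]
for all Borel $h\ge0$, with equality in the first relation for radial functions. A point is removable for $W^{1,N}$, so $v\in W^{1,N}(\R^N)$. Replace $v$ by its Schwarz symmetrization and undo the substitution. By the P\'olya--Szeg\H{o} inequality, this preserves \eqref{norm} as well as the value $J(u_n)$.

Let $b=0$ if $s<t$ and $b=f(0)$ if $s=t$. Set $G(\tau)=F(\tau)-b\tau^N$, which is positive for $\tau>0$. Then
\begin{equation}\label{split}
J(u)=b+\Big(\int_{\R^N}\frac{|u|^N}{|x|^s}\,dx\Big)^{-\frac{N-t}{N-s}}\int_{\R^N}G(|u|)\frac{dx}{|x|^t},
\end{equation}
and in particular $S>b$.

The sequence $u_n$ is bounded in $L^N(\{1<|x|<2\})$. By Poincar\'e's inequality it is bounded in $W^{1,N}$ of every ball. Along a subsequence, $u_n\to u$ almost everywhere, where $u\in X^N_s$, $\|\nabla u\|_N\le1$ and $\int u^N|x|^{-s}dx\le1$. Applying \eqref{key} with some $\alpha'\in(\alpha,\alpha_*)$ gives
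\[
\int_{\{u_n>L\}}G(u_n)\frac{dx}{|x|^t}\le Ce^{-(\alpha'-\alpha)L^{N'}}\qquad(L>0).
\]
For $R>1$ we also have
\[
\int_{|x|>R}G(u_n)\frac{dx}{|x|^t}\le
\begin{cases}CR^{s-t},&s<t,\\ f\big(CR^{(t-N)/N}\big)-f(0),&s=t.\end{cases}
\]
The first line follows from \eqref{key}. The second follows from \eqref{norm}, which forces $u_n(x)^N\le C|x|^{t-N}$ for radial nonincreasing $u_n$. These bounds tend to $0$ as $L,R\to\infty$, uniformly in $n$. By Vitali's theorem,
\[
\int_{\R^N}G(u)\frac{dx}{|x|^t}=\lim_{n\to\infty}\int_{\R^N}G(u_n)\frac{dx}{|x|^t}=S-b>0 .
\]
Hence $u\ne0$, and \eqref{split} gives $J(u)\ge S$.
\end{proof}

\begin{remark}\label{rem}
There is no maximizer when $N=2$, $s=t=-2$ and $0<\alpha<\alpha_*=4\pi$. Let $J_0$ and $S_0$ be the functional and the supremum for $s=t=0$. By density and Fatou's lemma, $S_0$ is approached by compactly supported functions. Translating these to infinity shows that $S\ge S_0$.

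Suppose that $u$ attains $S$; we may take $u\ge0$. Its Euler--Lagrange equation is $-\lambda\Delta u=|x|^2(F'(u)-2Su)$, where $\lambda=\int u^3f'(u)|x|^2dx>0$. Since $F'\ge0$, the strong maximum principle gives $u>0$. Identify $\R^2$ with $\mathbb C$, and let $v_1(w)$ and $v_2(w)$ be the larger and the smaller of the two values $u(\pm\sqrt{2w})$. The map $x\mapsto x^2/2$ is a conformal double cover of $\mathbb C\setminus\{0\}$ with Jacobian $|x|^2$. Therefore, for Borel $h\ge0$,
\[
\|\nabla v_1\|_2^2+\|\nabla v_2\|_2^2=1,\qquad \int h(u)|x|^2dx=\int\big(h(v_1)+h(v_2)\big)\,dw .
\]
Thus $J(u)$ is a convex combination of $J_0(v_1)$ and $J_0(v_2)$. Both $v_i$ are nonzero elements of $W^{1,2}(\R^2)$, so $0<\|\nabla v_i\|_2<1$. Now \eqref{mono}, applied to $J_0$, gives $S=J(u)<S_0$, a contradiction.
\end{remark}

\end{document}
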